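\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[safe]{tipa}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Shp}{Shp}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Sng}{\mathrm{Singularities}}
\newcommand{\Orb}{G\mathrm{Orbits}}
\newcommand{\Grpd}{\mathrm{Groupoids}_\infty}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Top}{\mathrm{Top}}
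\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cd}{\mathrm{Cdfflg}}
\newcommand{\orb}{{\prec}}
\newcommand{\sh}{\mbox{\upshape\textesh}}
\newcommand{\hq}{\!\sslash\!}

\title{Proper Orbifold Cohomology via Covering Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cohomology theory of orbifolds ought to agree, on global quotients, with proper
equivariant cohomology. For the singular-cohesive $\infty$-topos this is the first main
theorem of Sati and Schreiber's \emph{Proper Orbifold Cohomology}, whose proof combines
global equivariant homotopy theory with comparison theorems for smooth singular complexes.
Here we derive it from the classification of covering spaces, one interchange of colimits
and, for manifolds, a gluing of convex sets. The proof covers all topological $G$-spaces,
all Banach $G$-manifolds, and all Fr\'echet $G$-manifolds whose fixed loci are submanifolds.
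For arbitrary Fr\'echet $G$-manifolds we show that the statement is false and prove the
formula that replaces it. We also give a short proof of the second main theorem, on
tangential twists. Its flat case likewise needs a hypothesis, which all Lie groups satisfy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The quotient stack $X\hq G$ of an action of a finite group remembers the isotropy of the
action. Its classifying space supports only Borel cohomology, whereas the finer
\emph{proper} equivariant cohomology theories \cite{Br67}\cite{El83} depend on the homotopy
types of all the fixed loci $X^H$.

\medskip
\noindent{\bf Orbifolds probed by singularities.}
Building on \cite{GH07}\cite{Re14}, Sati and Schreiber \cite{SS20} make these fixed loci
visible by probing an orbifold both with Cartesian spaces and with classifying groupoids of
finite groups. This embeds orbifolds in an $\infty$-topos $\HH$. A $G$-space $X$ gives an
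object $\cX$ of the slice of $\HH$ over the $G$-singularity $\orb^G$, and a $G$-homotopy
type $A$ gives a coefficient object $\cA$ there. Their first main theorem
\cite[Thm.~5.9]{SS20} is the equivalence
\begin{equation}\label{Main}
 \underbrace{\HH_{/\orb^G}(\cX,\cA)}_{\text{orbifold cocycles}}
 \;\;\simeq\;\;
 \underbrace{G\Grpd\big(\Shp_{G\Top}(X_{\rm top}),\,A\big)}_{\text{proper equivariant cocycles}} .
\end{equation}
Their second main theorem \cite[Thm.~5.16]{SS20} identifies a tangentially twisted version
of the left hand side on manifolds and on flat orbifolds.\footnote{All numbering, and all
our remarks on hypotheses, refer to the arXiv version of August 2020. We make no claim about
later versions, such as the monograph \cite{SS26}.}

\medskip
\noindent{\bf The problem} is that the two sides of \eqref{Main} are built from different
probes: Cartesian spaces and singularities on the left, topological simplices and orbits on
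the right. The proof in \cite{SS20} passes between them by way of internal
$\infty$-actions, Rezk's embedding theorem and the smooth singular complex. Our aim is to
compare the probes directly.

\subsection{Results}

\noindent{\bf The first main theorem.}
We prove \eqref{Main} as Theorem~\ref{First}, from two observations.
\begin{itemize}
\item[\bf (i)] {\it Singularities versus orbits.} A lift of $BK\to BG$ to the covering space
$S\hq G$ is a $K$-fixed point of the $G$-set $S$. This one fact shows that $\cX$ and $\cA$
are both pulled back from the orbit category, and that pulling back is fully faithful
(\S\ref{Singularities}).
\item[\bf (ii)] {\it Cartesian spaces versus simplices.} The double colimit of the sets
$\Top(\R^k\times\Delta^n,Y)$ is the cohesive shape of $Y$ because $\Delta^n$ is
contractible, and it is the singular homotopy type of $Y$ because $\R^k$ is contractible.
Manifolds reduce to this case by gluing convex sets (\S\ref{Geometry}).
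\end{itemize}
The table shows what these replace.
\begin{center}\small
\begin{tabular}{|l||l|l|}
\hline
\bf Step & \bf In \cite{SS20} & \bf Here\\
\hline\hline
$\cX$ in terms of fixed loci & $\infty$-actions, Lemmas 3.10--3.13 and 4.7 & Prop.~\ref{PulledBack}\\
Embedding of $G$-homotopy types & quoted from \cite[3.5.1]{Re14} & Lemma~\ref{Covering}\\
Shape of a topological space & quoted from \cite{BBP19} and \cite{CW14} & Prop.~\ref{TopShape}\\
Shape of a manifold & quoted from \cite[4.3.29]{Sc13} & Prop.~\ref{SmoothShape}\\
\hline
\end{tabular}
\end{center}
None of the results in the middle column is used. From homotopy theory we quote the nerve
theorem and Elmendorf's theorem, both of which are already needed to set up the objects in
\eqref{Main}.

\medskip
\noindent{\bf Range of validity.}
In \cite{SS20} the equivalence \eqref{Main} is stated for topological spaces and for
Fr\'echet manifolds, while the proof for manifolds goes through the finite-dimensional
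\cite[Prop.~4.12]{SS20}. We obtain every case covered by that proof, and also all Banach
manifolds and all Fr\'echet manifolds whose fixed loci are submanifolds. We do not prove
\eqref{Main} for arbitrary smooth actions on Fr\'echet manifolds, since it is false there
(Example~\ref{FrechetFails}). For these, Theorem~\ref{First}(i) computes the left hand side
and Remark~\ref{Criterion} says exactly when \eqref{Main} holds.

\medskip
\noindent{\bf The second main theorem.}
This is Theorem~\ref{Second}, which is independent of \S\ref{SingularGeometry}. Its smooth
case holds as stated in \cite{SS20}. Its flat case is false for arbitrary group objects
(Example~\ref{FlatFails}). We prove it for a class of structure groups containing all Lie
groups and all discrete groups, and without the truncation hypothesis on the coefficients.

\medskip
\noindent{\bf Other approaches and sources.}
The shortest earlier route to \eqref{Main} that we know treats (i) by the reflection onto
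the orbit category in \cite{SS21}, which goes back to \cite{Re14}, and treats (ii) by the
work of Bunk \cite{Bu20} or of Clough \cite{Cl23}. (See \cite{CCL24} for related results on
a larger site.) Lemma~\ref{Covering} is that same reflection, and is not new. The main
saving over this route lies in (ii). Bunk works through Quillen equivalences of $\R$-local
model categories, and Clough through a theory of cofinality in locally contractible
$\infty$-toposes. Prop.~\ref{TopShape} needs no model structure, no cofinality theorem and
no smooth simplices.

The double colimit is modelled on the singular construction of Morel and Voevodsky
\cite{MV99}; see also \cite{Du01}. Computing shapes by descent is standard
\cite{Sc13}\cite{Cl23}. The induction from convex sets is classical \cite[\S V.9]{Br93},
and Kihara \cite{Ki20} uses local convexity to compare smooth and continuous homotopy in
infinite dimensions. Further borrowed ideas are credited where they occur.

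\section{Preliminaries}

We fix notation and unwind the objects in \eqref{Main}. All limits and colimits are
$\infty$-categorical, and $G$ is a finite group.

\medskip
\noindent{\bf Topos theory.}
Write $\PSh(\mathcal C)$ for presheaves of $\infty$-groupoids and $y$ for the Yoneda
embedding. Besides adjunctions and the Yoneda lemma we use three general facts from
\cite{Lu09}.
\begin{itemize}
\item[\bf (T1)] Taking fibers is an equivalence
$\PSh(\mathcal C)_{/y(c)}\simeq\PSh(\mathcal C_{/c})$ (5.1.6.12).
\item[\bf (T2)] The target of an effective epimorphism is the colimit of its \v Cech nerve.
A locally surjective map of sheaves of sets is an effective epimorphism (6.2.3.5, 7.2.1.14).
\item[\bf (T3)] If all naturality squares of a map $P_\bullet\to M_\bullet$ of diagrams of
$\infty$-groupoids are Cartesian, then each $P_i$ is the pullback of $\colim P_\bullet$
along $M_i\to\colim M_\bullet$ (6.1.3.9). This is used only in \S\ref{Twisted}.
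\end{itemize}

\noindent{\bf Smooth $\infty$-groupoids.}
These are the sheaves on the site $\Cart$ of the spaces $\R^k$, smooth maps and good open
covers. A topological space $Y$ gives the sheaf $\Cd(Y):=\Top(-,Y)$. A Fr\'echet manifold
$X$ gives the sheaf of smooth maps into it. The final topology for these maps, which is the
topology used in \cite{SS20}, is the manifold topology \cite[4.11]{KM97}. We write
$X_{\rm top}$ for this space.

Constant presheaves on $\Cart$ are sheaves. Indeed, for the constant value $S$, the descent
object of a good cover of $\R^k$ is $\Maps(N,S)$, where $N$ is the nerve of the cover. The
nerve theorem says that the nerve of a good open cover of a paracompact space has the
homotopy type of that space \cite[4G.3]{Ha02}, so $N\simeq\ast$. Hence the constant sheaf
functor $\mathrm{Disc}$ has the left adjoint
\begin{equation}\label{Shape}
 \Shp(F)\;=\;\colim_{U\in\Cart^{\rm op}}F(U),
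\end{equation}
the \emph{shape}. We use \eqref{Shape} for all presheaves $F$. Being a left adjoint both on
presheaves and on sheaves, it preserves the colimits of either. It sends representables to
the point. Since $\Cart$ has a terminal object, it sends a constant presheaf to its value.

\medskip
\noindent{\bf Equivariant homotopy theory.}
Let $\Orb$ be the category of transitive $G$-sets. For a $G$-space or a sheaf of $G$-sets
$X$, the \emph{system of fixed loci} $X^{(-)}$ sends $O\in\Orb$ to $\Hom_G(O,X)$, hence
$G/H$ to $X^H$. Let $\Sing Y=\colim_{[n]}\Top(\Delta^n,Y)$ be the singular homotopy type.
Elmendorf's theorem \cite{El83}\cite{DK84} says that $X\mapsto\Sing X^{(-)}$ is an
equivalence from the $\infty$-category $G\Grpd$ of $G$-CW-complexes to $\PSh(\Orb)$. We
identify the two. A $G$-CW-approximation is a weak equivalence on all fixed loci, so the
$G$-homotopy type of any topological $G$-space is
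\begin{equation}\label{GShape}
 \Shp_{G\Top}(X_{\rm top})\;\simeq\;\Sing X_{\rm top}^{(-)}\;\in\;\PSh(\Orb).
\end{equation}
The proper equivariant cohomology $H_G^{-n}(X_{\rm top},A)$ is by definition $\pi_n$ of the
right hand side of \eqref{Main}, with $A$ pointed if $n>0$.

\medskip
\noindent{\bf Singular-smooth $\infty$-groupoids.}
Let $\Sng\subset\Grpd$ be the full subcategory on the groupoids equivalent to $BK$ for a
finite group $K$. Then
\[
 \HH\;\subset\;\PSh(\Cart\times\Sng)
\]
is the full subcategory of presheaves that are sheaves in the first variable. Evaluation at
$\ast\in\Sng$ has a right adjoint $\orb$, the \emph{orbi-singularization}. As a right Kan
extension it is
\[
 (\orb Z)(U,T)\;=\;\Maps\big(T,Z(U)\big).
\]
It is fully faithful, since its value at $T=\ast$ is $Z$. The $G$-singularity
$\orb^G:=\orb(BG)$ is the presheaf $y(BG)$, constant in $U$.

\begin{defn}[Orbispaces and coefficients]\label{Objects}
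{\bf (i)} The \emph{orbispace} of a sheaf of $G$-sets $X$ is $\cX:=\orb(X\hq G)$, with its
map to $\orb^G$. Here $X\hq G$ is the quotient stack.

\noindent{\bf (ii)} Let $A\in G\Grpd$ be presented by a $G$-space $A_{\rm top}$, and let
$A_n$ be its $G$-set of singular $n$-simplices. The \emph{coefficient object} is
\[
 \cA(U,T)\;:=\;\colim_{[n]\in\Delta^{\rm op}}\Maps(T,A_n\hq G)
 \;\longrightarrow\;\Maps(T,BG).
\]
This is the realization of the topological groupoid of functors from $T$ to the action
groupoid of $A_{\rm top}$. At $T=BK$ it is
$\big(\bigsqcup_{\phi:K\to G}A_{\rm top}^{\phi(K)}\big)\times_GEG$. Thus $\cA$ is the
object denoted $\Delta_G\mathrm{Disc}(A)$ in \cite[Prop.~5.6, Thm.~5.9]{SS20}.
\end{defn}

\section{Singular geometry}\label{SingularGeometry}

We treat the variable $U\in\Cart$ in \S\ref{Geometry} and the variable $T\in\Sng$ in
\S\ref{Singularities}.

\subsection{Geometry}\label{Geometry}

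A \emph{homotopy} of maps of presheaves on $\Cart$ is a map $\R\times F\to F'$. Its ends are
its restrictions to $0$ and $1$. Fix a smooth function $\lambda:\R\to[0,1]$ with
$\lambda(0)=0$ and $\lambda(1)=1$.

\begin{lemma}[Homotopy invariance]\label{Homotopy}
Homotopy equivalences of presheaves on $\Cart$ induce equivalences of shapes.
\end{lemma}
\begin{proof}
The projection $\Shp(\R\times F)\to\Shp(F)$ is an equivalence when $F$ is representable,
since then $\R\times F$ is representable too. Both sides preserve colimits in $F$, so it is
always an equivalence. The inclusions at $0$ and $1$ are sections of it. Hence the two ends
of a homotopy induce homotopic maps of shapes.
\end{proof}

\begin{prop}[Shape of topological spaces]\label{TopShape}
For all topological spaces $Y$ there is a natural equivalence $\Shp\Cd(Y)\simeq\Sing Y$.
\end{prop}
\begin{proof}
The two projections out of $U\times\Delta^n$ induce natural maps
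\[
 \underbrace{\colim_{U,[n]}\Top(U,Y)}_{\simeq\;\Shp\Cd(Y)}
 \;\longrightarrow\;
 \colim_{U,[n]}\Top(U\times\Delta^n,Y)
 \;\longleftarrow\;
 \underbrace{\colim_{U,[n]}\Top(\Delta^n,Y)}_{\simeq\;\Sing Y},
\]
with colimits over $\Cart^{\rm op}\times\Delta^{\rm op}$. The identifications under the
braces hold because $\Delta$ and $\Cart$ have terminal objects.

For the left map, fix $n$ and form the colimit over $U$ first. Place $\Delta^n$ in $\R^n$
with a vertex at the origin. The presheaf $\Top(-\times\Delta^n,Y)$ deformation retracts
onto $\Top(-,Y)$, by the homotopy that sends $t:U\to\R$ and $f:U\times\Delta^n\to Y$ to
$(u,s)\mapsto f\big(u,\lambda(t(u))\,s\big)$. So the left map is an equivalence by
Lemma~\ref{Homotopy}.

For the right map, fix $U$ and form the colimit over $[n]$ first. As $U$ is locally compact,
this gives $\Sing Y\to\Sing(Y^U)$, for the compact-open topology. The inclusion of the
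constant maps $Y\to Y^U$ is a homotopy equivalence, since $U$ is contractible. So the right
map is an equivalence.
\end{proof}

\begin{defn}[Chartwise convex subsets]
A subset $Y$ of a Fr\'echet manifold $X$ is \emph{chartwise convex} if it is covered by the
domains $D$ of charts $c$ for which $c(D\cap Y)$ is convex. For any subset $Y$, write
$Y^{\rm sm}\subset\Cd(Y)$ for the sheaf of smooth maps to $X$ with image in $Y$.
\end{defn}

\begin{prop}[Shape of chartwise convex subsets]\label{SmoothShape}
If $Y$ is chartwise convex, then $\Shp(Y^{\rm sm})\to\Shp\Cd(Y)$ is an equivalence.
\end{prop}
\begin{proof}
Call a relatively open subset $W\subset Y$ \emph{admissible} if
$\Shp(W^{\rm sm})\to\Shp\Cd(W)$ is an equivalence.

\noindent{\bf (a)} {\it If $W$ is convex in some chart, it is admissible.} Either both
sheaves are empty, or both are contracted by the straight-line homotopy reparametrized by
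$\lambda$. Lemma~\ref{Homotopy} applies.

\noindent{\bf (b)} {\it If $W=\bigcup W_i$ and all $W_{i_0}\cap\dots\cap W_{i_n}$, $n\ge0$,
are admissible, then so is $W$.} The maps $\bigsqcup W_i^{\rm sm}\to W^{\rm sm}$ and
$\bigsqcup\Cd(W_i)\to\Cd(W)$ are locally surjective. Their \v Cech nerves consist of
coproducts of the sheaves of these intersections. Now use (T2) and the fact that $\Shp$
preserves colimits of sheaves.

Fr\'echet spaces are locally convex. So every open subset of $D\cap Y$ is a union of open
subsets that are convex in the chart $c$, as are their finite intersections. By (a) and (b)
it is admissible. Applying (b) to the cover by the sets $D\cap Y$ shows that $Y$ is
admissible.
\end{proof}

\begin{example}[Fixed loci in Banach manifolds]\label{Bochner}
A submanifold, being a linear subspace in suitable charts, is chartwise convex. For a smooth
$G$-action on a Banach manifold $X$, in particular on a finite-dimensional one, every $X^H$
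is a submanifold, by Bochner's averaging argument \cite{Bo45}. Namely, let $c$ be a chart
from an $H$-invariant neighborhood of $x\in X^H$ to $T_xX$, with $c(x)=0$ and
$dc_x=\mathrm{id}$. Then $|H|^{-1}\sum_{h\in H}(dh_x)^{-1}\circ c\circ h$ is
$H$-equivariant and has derivative $\mathrm{id}$ at $x$. By the inverse function theorem it
is a chart on a smaller invariant neighborhood, in which $X^H$ corresponds to $(T_xX)^H$.
\end{example}

\subsection{Singularities}\label{Singularities}

Write $\mathcal S:=\Sng_{/BG}$. By (T1), the slice $\HH_{/\orb^G}$ is a full subcategory of
$\PSh(\Cart\times\mathcal S)$. The value of $P\to\orb^G$ at $(U,\,t:T\to BG)$ is the fiber
of $P(U,T)\to\Maps(T,BG)$ over $t$. Consider the functors
\[
 q:\mathcal S\to\Orb,\quad t\mapsto\pi_0\,\mathrm{fib}(t),
 \qquad\qquad
 i:\Orb\to\mathcal S,\quad O\mapsto O\hq G .
\]
Explicitly, $q(B\phi)=G/\phi(K)$ for $\phi:K\to G$, and $i(G/H)\simeq BH$.

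\begin{lemma}[Lifts to covering spaces]\label{Covering}
{\bf (i)} Naturally in $(t:T\to BG)\in\mathcal S$ and in the $G$-set $S$,
\[
 (\Grpd)_{/BG}\big(T,\,S\hq G\big)\;\simeq\;\Hom_G\big(q(t),S\big).
\]
{\bf (ii)} The functor $q^\ast:\PSh(\Cart\times\Orb)\to\PSh(\Cart\times\mathcal S)$ is fully
faithful.
\end{lemma}
\begin{proof}
{\bf (i)} Maps over $BG$ are equivariant maps of fibers. The fiber of $S\hq G$ is the set
$S$, and maps into a set factor uniquely through $\pi_0$.

\noindent{\bf (ii)} By (i), $q$ is left adjoint to $i$, with invertible counit
$qi\to\mathrm{id}$. Precomposition of presheaves turns this into an adjunction
$q^\ast\dashv i^\ast$ with invertible unit $\mathrm{id}\to i^\ast q^\ast=(qi)^\ast$.
\end{proof}

\begin{prop}[Orbispaces and coefficients are pulled back from orbits]\label{PulledBack}
For every sheaf of $G$-sets $X$ and every $A\in G\Grpd$ there are natural equivalences
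\[
 \cX\;\simeq\;q^\ast X^{(-)},\qquad\qquad\cA\;\simeq\;q^\ast\,\mathrm{Disc}(A),
\]
where $\mathrm{Disc}(A)$ is the presheaf $(U,O)\mapsto A(O)$.
\end{prop}
\begin{proof}
The presheaf of action groupoids $U\mapsto X(U)\hq G$ maps to the constant sheaf $BG$, with
fiber the sheaf $X$. Its descent map for a cover therefore lies over an equivalence of
connected bases and is an equivalence on the fiber. So this presheaf is a sheaf, and hence
is the quotient stack. Now Lemma~\ref{Covering}(i), for $S=X(U)$ and for $S=A_n$, gives
\[
 \cX(U,t)\simeq\Hom_G\big(q(t),X(U)\big),
 \qquad
 \cA(U,t)\simeq\colim_{[n]}\Hom_G\big(q(t),A_n\big)\simeq A\big(q(t)\big).
\]
For $\cA$ we used that taking fibers over a fixed base commutes with colimits.
\end{proof}

\section{Orbifold cohomology}

\subsection{Proper equivariant cohomology}

\begin{theorem}[Orbispace cohomology and equivariant cohomology]\label{First}
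Let $G$ be a finite group, $X$ a sheaf of $G$-sets on $\Cart$, and $A\in G\Grpd$, with $\cX$
and $\cA$ as in Def.~\ref{Objects}.

\noindent{\bf (i)} There is a natural equivalence
\[
 \HH_{/\orb^G}(\cX,\cA)\;\simeq\;G\Grpd\big(\Shp X^{(-)},\,A\big).
\]
\noindent{\bf (ii)} Suppose that either
\begin{itemize}
\item[\bf (a)] $X=\Cd(X_{\rm top})$ for a topological $G$-space $X_{\rm top}$, or
\item[\bf (b)] $X$ is a Fr\'echet manifold with a smooth $G$-action whose fixed loci are
chartwise convex. (This is automatic for finite-dimensional and for Banach manifolds, by
Example~\ref{Bochner}.)
\end{itemize}
Then $\Shp X^{(-)}\simeq\Shp_{G\Top}(X_{\rm top})$. Hence \eqref{Main} holds, naturally in
$X$ and $A$, and
\[
 \pi_n\,\HH_{/\orb^G}(\cX,\cA)\;\simeq\;H_G^{-n}(X_{\rm top},A).
\]
\end{theorem}
\begin{proof}
{\bf (i)} We have natural equivalences
\[
\begin{aligned}
 \HH_{/\orb^G}(\cX,\cA)
 &\;\simeq\;\PSh(\Cart\times\mathcal S)\big(q^\ast X^{(-)},\,q^\ast\mathrm{Disc}(A)\big)\\
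 &\;\simeq\;\PSh(\Cart\times\Orb)\big(X^{(-)},\,\mathrm{Disc}(A)\big)\\
 &\;\simeq\;\PSh(\Orb)\big(\Shp X^{(-)},\,A\big).
\end{aligned}
\]
These are, in order, Prop.~\ref{PulledBack}, Lemma~\ref{Covering}(ii), and the universal
property of the colimit \eqref{Shape}.

\noindent{\bf (ii)} There is an inclusion $X^{(-)}\subset\Cd\big(X_{\rm top}^{(-)}\big)$ of
diagrams on $\Orb^{\rm op}$. In case (a) it is an equality. In case (b) it induces an
equivalence of shapes at each $G/H$, by Prop.~\ref{SmoothShape}. So in both cases
Prop.~\ref{TopShape} and \eqref{GShape} give
\[
 \Shp X^{(-)}\;\simeq\;\Shp\Cd\big(X_{\rm top}^{(-)}\big)
 \;\simeq\;\Sing X_{\rm top}^{(-)}\;\simeq\;\Shp_{G\Top}(X_{\rm top}).\qedhere
\]
\end{proof}

\begin{remark}[Arbitrary Fr\'echet actions]\label{Criterion}
Without the hypothesis in (b), the proof still gives a map
$\Shp X^{(-)}\to\Sing X_{\rm top}^{(-)}$, and so a comparison map from the right hand side
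of \eqref{Main} to the left. By (i) and the Yoneda lemma, this is an equivalence for all $A$
if and only if $\Shp(X^H)\to\Sing(X^H_{\rm top})$ is an equivalence for all $H\subset G$.
\end{remark}

\subsection{Tangentially twisted cohomology}\label{Twisted}

Now let $\EE$ be any cohesive $\infty$-topos. Thus there are adjoints
$\Shp\dashv\mathrm{Disc}\dashv\mathrm{Pnts}\dashv\mathrm{Chtc}$, where $\mathrm{Pnts}$ is
the global sections functor, $\mathrm{Disc}$ and $\mathrm{Chtc}$ are fully faithful, and
$\Shp$ preserves finite products. Put $\sh=\mathrm{Disc}\circ\Shp$ and
$\flat=\mathrm{Disc}\circ\mathrm{Pnts}$. Let $\HH$ consist of the $\EE$-valued presheaves on
$\Sng$. On these $\sh$ acts objectwise, and $(\orb Z)(T)=Z^T$ for $Z\in\EE$.

\begin{defn}[Twisted cocycles]
For a group $\Gamma$ in $\EE$, a $\Gamma$-action on $A\in\EE$, and a map
$\tau:X\to\BB\Gamma$, set
\[
 C_\Gamma(\tau,A)\;:=\;\HH_{/\sh\orb\BB\Gamma}\big(\orb X,\;\sh\orb(A\hq\Gamma)\big).
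\]
\end{defn}

If $\tau$ is a $\Gamma$-structure on a $V$-fold $X$, then $\pi_0C_\Gamma(\tau,A)$ is the
tangentially twisted proper orbifold cohomology of \cite[Def.~5.15]{SS20}. Only the map
$\tau$ will matter. If $\Gamma$ is discrete, then so are all $(\BB\Gamma)^T$, since
$\mathrm{Disc}$ preserves limits. In that case $\pi_0C_\Gamma(\tau,A)$ is the proper
equivariant cohomology $H_\Gamma(\mathrm{fib}(\tau),A)$ of \cite[Def.~5.2]{SS20}.

\begin{defn}[Rigid groups]
An object of $\EE$ is \emph{split} if it is a coproduct of objects that each receive an
effective epimorphism from the point. A group $\Gamma$ is \emph{rigid} if $(\BB\Gamma)^T$ is
split for all $T\in\Sng$.
\end{defn}

Discrete objects are split, so discrete groups are rigid. The next lemma is a form of the
known fact that shape preserves homotopy quotients \cite[Prop.~3.4]{SS20}\cite{My19}.

\begin{lemma}[Fibers over split objects]\label{Fibers}
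Let $P\to M$ be a map to a split object, with fiber $P_m$ over a point $m$. Then
$\Shp(P_m)$ is the fiber of $\Shp P\to\Shp M$ over $m$.
\end{lemma}
\begin{proof}
As $\mathrm{Pnts}$ preserves limits and colimits, $m$ is equivalent to the base point of one
summand. As $\Shp$ preserves coproducts, we may replace $M$ by that summand. By (T2), $M$
and $P$ are then the colimits of the \v Cech nerves $M_\bullet$ of $m$ and $P_\bullet$ of
$P_m\to P$. Here $M_0=\ast$, and each vertex of $[n]$ gives an equivalence
$P_n\simeq M_n\times P_0$. Shape preserves these products, so by pasting all naturality
squares of $\Shp P_\bullet\to\Shp M_\bullet$ are Cartesian. Shape also preserves the two
colimits, and (T3) gives the claim.
\end{proof}

\begin{theorem}[Flat orbifolds and smooth orbifolds]\label{Second}
Let $\Gamma$, $A$ and $\tau$ be as above.

\noindent{\bf (i)} If $\Gamma$ is rigid and $\tau$ factors through
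$\tau':X\to\BB\flat\Gamma$, then $C_\Gamma(\tau,A)\simeq C_{\flat\Gamma}(\tau',A)$
naturally. Thus the twisted cohomology of a flat orbifold is the proper
$\flat\Gamma$-equivariant cohomology of its flat frame bundle $\mathrm{fib}(\tau')$.

\noindent{\bf (ii)} If $X$ is $0$-truncated, then
$C_\Gamma(\tau,A)\simeq\EE_{/\sh\BB\Gamma}\big(X,\sh(A\hq\Gamma)\big)$ naturally, for every
$\Gamma$. Thus on a smooth orbifold one obtains the tangentially twisted cohomology of
\cite[Def.~5.13]{SS20}.
\end{theorem}
\begin{proof}
{\bf (i)} As in \cite{SS20}, it suffices to show that the square
\[
\begin{array}{ccc}
 \sh\orb(A\hq\flat\Gamma)&\longrightarrow&\sh\orb(A\hq\Gamma)\\
 \downarrow&&\downarrow\\
 \sh\orb\BB\flat\Gamma&\longrightarrow&\sh\orb\BB\Gamma
\end{array}
\]
is Cartesian, for then lifts through the two vertical maps agree. Evaluate at $T$. Before
$\sh$ is applied the square is Cartesian, because $(-)^T$ preserves pullbacks. So over a
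point $m$ of $(\BB\flat\Gamma)^T$ the two vertical maps have the same fiber $P_m$. Both
bases are split. By Lemma~\ref{Fibers}, both fibers over $m$ become $\Shp(P_m)$ on passing
to shapes. Since $(\BB\flat\Gamma)^T$ is discrete, every point of its shape is such an $m$.

\noindent{\bf (ii)} Since $T$ is connected and $X$ is $0$-truncated, $X^T\simeq X$. So
$\orb X$ is a constant presheaf on $\Sng$. Maps out of it are computed by evaluating the
target at the terminal object $\ast$, and $(\sh\orb Z)(\ast)=\sh Z$. Finally,
$\sh(A\hq\Gamma)\to\sh\BB\Gamma$ is the bundle $\sh A\hq\sh\Gamma\to\BB\sh\Gamma$, by
Lemma~\ref{Fibers}.
\end{proof}

The structure groups of ordinary orbifolds satisfy the hypothesis of (i). The proof is the
center of mass argument of \cite{GKR74}.

\begin{prop}[Lie groups are rigid]
A finite-dimensional Lie group $\Gamma$ represents a rigid group in sheaves on $\Cart$, and
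also in sheaves on the jets of Cartesian spaces of \cite[Def.~3.22]{SS20}.
\end{prop}
\begin{proof}
Let $K$ be finite. For $g=(g_k)_{k\in K}$ with all $g_k$ near $e$, the implicit function
theorem gives a unique solution $\mu=\mu(g)$ near $e$ of $\sum_k\log(\mu^{-1}g_k)=0$, smooth
in $g$. By uniqueness, $\mu$ is symmetric in the $g_k$. By uniqueness and the
$\mathrm{Ad}$-equivariance of $\log$, we have $\mu\big((ag_kb^{-1})_k\big)=a\,\mu(g)\,b^{-1}$
for $a$ near any given $b$ and all $g_k$ near $e$. These are identities of smooth maps on
open sets, so they also hold on jets.

Let $\phi:K\to\Gamma(U)$ be a homomorphism, $\psi$ its value at a point $u$ of $U$, and
$g_k:=\phi(k)\psi(k)^{-1}$. Near $u$ we get, for all $l\in K$,
\[
 \phi(l)\,\mu(g)\,\psi(l)^{-1}\;=\;\mu\big((g_{lk})_k\big)\;=\;\mu(g).
\]
So $\phi$ is locally conjugate to a constant homomorphism. A map from $U$ to
$M:=(\BB\Gamma)^{BK}$ is a $\Gamma$-torsor with a $K$-action, and is locally given by such a
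$\phi$. Hence $M$ is covered by the images of its points. Non-isomorphic points have
disjoint images, since every $U$ has a point. Thus $M$ is the coproduct of these images,
taken over isomorphism classes of points.
\end{proof}

\appendix
\section{Counterexamples}

We show that the hypotheses in Theorem~\ref{First}(ii)(b) and Theorem~\ref{Second}(i) cannot
be dropped. Nothing above depends on this appendix.

\medskip
\noindent{\bf Fr\'echet manifolds.}
The first step below adds a parameter to Bessaga's diffeomorphism
$\ell^2\setminus\{0\}\cong\ell^2$ \cite{Be66}.

\begin{prop}[Wild fixed loci]\label{Wild}
For every closed $C\subset\R^2$, the Fr\'echet space $\R^2\times\prod_{n\ge1}\ell^2$ has a
smooth involution with fixed locus $C\times\{0\}$.
\end{prop}
\begin{proof}
Choose a smooth $\beta:\R\to[0,1]$ with $\beta=1$ on $[-1,1]$, $\beta=0$ outside $(-2,2)$,
and $|\beta'|\le2$. Let $L\supset\ell^2$ be the Hilbert space of sequences with norm
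$|x|^2=\sum_{k\ge1}4^{-k}x_k^2$. Consider the continuous path
\[
 p:[0,\infty)\to L,\qquad p(r):=\tfrac14\big(\beta(2^kr)\big)_{k\ge1}.
\]
On $(0,\infty)$ it is a smooth map to $\ell^2$, since locally only finitely many coordinates
are non-zero. At most one coordinate of $p'(r)$ is non-zero, so $|p'(r)|\le\frac12$ and $p$
is $\frac12$-Lipschitz. Note that $p(0)\notin\ell^2$ and $p(1)=0$.

\noindent{\bf (a)} With $N(a,x):=(a^2+|x|^2)^{1/2}$, define the smooth map
\[
 h:(\R\times\ell^2)\setminus\{0\}\to\R\times\ell^2,\qquad
 h(a,x):=\big(a,\;x+p(N(a,x))\big).
\]
Through $x=y-p(r)$, the preimages of $(a,y)$ correspond to the positive fixed points of
$\Phi(r):=N(a,y-p(r))$. This is a $\frac12$-contraction of $[0,\infty)$, so it has exactly
one fixed point, which is positive because $y\ne p(0)$. Near this solution, $r-\Phi(r)$ is
smooth in $(r,a,y)$ with $r$-derivative at least $\frac12$. By the implicit function theorem
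the fixed point is smooth in $(a,y)$. So $h$ is a diffeomorphism.

\noindent{\bf (b)} Conjugating $(a,x)\mapsto(a,-x)$ by $h$ gives a smooth family of
involutions $\sigma_a$ of $\ell^2$. The involution $\sigma_0$ has no fixed point. The only
fixed point of $\sigma_1$ is $p(1)=0$.

\noindent{\bf (c)} Choose a smooth $f:\R^2\to\R$ with zero set $C$, and put
\[
 \sigma\big(z,(y_n)_n\big):=\big(z,\;(\sigma_{\beta(nf(z))}(y_n))_n\big).
\]
This involution is smooth, since its components are. If $z\in C$, every factor is acted on
by $\sigma_1$. If $z\notin C$, some factor is acted on by $\sigma_0$. So the fixed locus is
$C\times\{0\}$.
\end{proof}

\begin{example}[Failure for a Fr\'echet space]\label{FrechetFails}
Let $G=\mathbb Z/2$ act on $X$ as in Prop.~\ref{Wild}, with $C$ the graph of a continuous,
nowhere differentiable function $w:\R\to\R$. A smooth curve $(c_1,c_2)$ in $C$ has
$c_1'=0$, since otherwise $w=c_2\circ c_1^{-1}$ would be smooth on an interval. So every
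smooth map $\R^k\to C$ is constant, and $\Shp(X^G)$ is the uncountable \emph{set} $C$. On
the other hand $X^G_{\rm top}\cong\R$ is contractible.

Take $A(G/1)=\ast$ and $A(G/G)=\{0,1\}$. Maps $F\to A$ in $\PSh(\Orb)$ are then maps
$F(G/G)\to\{0,1\}$. By Theorem~\ref{First}(i), the left hand side of \eqref{Main} is the set
of all subsets of $C$. The right hand side has two elements.
\end{example}

\noindent{\bf Structure groups.}
The proof of \cite[Thm.~5.16(i)]{SS20} applies \cite[Lemma~4.7]{SS20}, which assumes a
discrete group, to an arbitrary structure group. The conclusion can then fail.

\begin{example}[Failure for a chaotic group]\label{FlatFails}
Work in sheaves on Cartesian spaces or their jets. Let $K=\mathbb Z/2$ and
$\Gamma=\mathrm{Chtc}(K)$. Thus $\Gamma(U)$ consists of all functions from the points of $U$
to $K$, and $\flat\Gamma=K$. Let $A=\Gamma$ with the translation action, which is
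$0$-truncated. Let $X=BK$ and $\tau'=\mathrm{id}$. This is a flat $\Gamma$-structured
$V$-fold for $V=\R^0$.

A point of $C_{\flat\Gamma}(\tau',A)$, evaluated at $\mathrm{id}\in\Maps(BK,BK)$, gives by
Lemma~\ref{Fibers} a point of $\Shp(A^K)$. But $K$ acts freely on $A$. So
$C_{\flat\Gamma}(\tau',A)$ is empty.

On the other hand $A\hq\Gamma\simeq\ast$. By the Yoneda lemma, $C_\Gamma(\tau,A)$ is
therefore the space of paths in $\Shp\big((\BB\Gamma)^{BK}\big)$ from $\tau$ to the trivial
map. Choose $\gamma\in\Gamma(\R)$ with $\gamma(0)\ne e$ and $\gamma(1)=e$. Since
$\gamma^2=e$, it defines a homomorphism $K\to\Gamma(\R)$, hence a map
$\R\to(\BB\Gamma)^{BK}$ through these two points. So $C_\Gamma(\tau,A)$ is not empty.
\end{example}

\end{document}
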